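\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[The determinantal Moser--Trudinger inequality]{A short proof of the determinantal Moser--Trudinger inequality on Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Berman's sharp Moser--Trudinger inequality for the canonical determinantal point processes on a compact Riemann surface. H\"ormander's $L^2$-estimate shows that every critical point of a penalized functional is a strict local minimum, so there is only one critical point. No weak geodesics, envelopes, positivity of direct images or Bergman kernel expansions are used. The argument removes the additive error terms from the inequality for the fluctuations and doubles the exponential rate of the remaining errors. We also deduce the strong Szeg\H{o} type theorem for functions of finite Dirichlet norm.
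\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{B12} Berman proved that the linear statistics of the canonical determinantal point processes on a compact Riemann surface are sub-Gaussian with respect to the Dirichlet norm, with a sharp constant and exponentially small errors. For one particle on the sphere this is Onofri's inequality \cite{On}. For many particles it leads to a strong Szeg\H{o} theorem and to convergence towards the Gaussian free field. The proof in \cite{B12} rests on convexity along weak solutions of a homogeneous Monge--Amp\`ere equation. The point of the present paper is that convexity is needed only \emph{at critical points}. There the Euler--Lagrange equation supplies both the smoothness and the positive curvature that H\"ormander's estimate requires.

\subsection{The general setup}

Let $X$ be a compact connected Riemann surface of genus $g$, and $\nu$ a smooth positive area form of mass one. Let $L\to X$ be a holomorphic line bundle with a smooth Hermitian metric $|\cdot|$, whose normalized curvature form is $\omega$. Assume that $N:=\dim H^0(X,L)\geq1$, and take a basis $(s_i)$ of $H^0(X,L)$ which is orthonormal for the scalar product $\langle\cdot,\cdot\rangle$ of $L^2(\nu)$. The associated \emph{determinantal point process} is the probability measure
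\[
\mu:=\frac1{N!}\,|\det(s_i(x_j))|^2\,\nu^{\otimes N}
\]
on $X^N$. We write $\E$ for its expectation. Expanding the determinant gives Heine's formula
\begin{equation}\label{eq:heine}
F(\phi):=\log\E\big(e^{-\sum_i\phi(x_i)}\big)=\log\det\big(\langle e^{-\phi}s_i,s_j\rangle\big).
\end{equation}
The \emph{Bergman measure} $\beta$, which has mass $N$, and the \emph{fluctuation} $\tilde\phi$ of a function $\phi$ are
\[
\beta:=\E\Big(\sum_i\delta_{x_i}\Big)=\sum_i|s_i|^2\nu,\qquad
\tilde\phi:=\sum_i\phi(x_i)-\int_X\phi\,\beta .
\]
Test functions belong to the Sobolev space $H^1(X)$ and are real unless otherwise stated. Their Dirichlet norm is
\[
\|d\phi\|^2:=\int_Xd\phi\wedge d^c\phi=\frac1{4\pi}\int_X|\nabla\phi|^2\,dA .
\]
Finally, $\theta:=\omega+\Ric\nu$ denotes the curvature form of $L-K_X$ (see Section \ref{sub:notation}).

\subsection{The canonical setting}

Now let $\nu$ be the area form of a constant curvature metric of area one. Let $L$ have degree $V>0$ and curvature $\omega=V\nu$. The \emph{canonical process with $N$ particles} is the process attached to the tensor power $kL$, where $k\geq0$ and $kV>2g-2$. By Riemann--Roch and Gauss--Bonnet, it has
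\begin{equation}\label{eq:canonical}
N=kV+1-g,\qquad\theta=(N+1-g)\,\nu .
\end{equation}
Let $I$ be the injectivity radius of the metric of area one, and put
\[
a_N:=\frac1{1+(1-g)/N},\qquad
\delta_X:=\begin{cases}
+\infty,&g=0,\\
\pi I^2,&g=1,\\
\frac2{g-1}\log\cosh\big(\sqrt{\pi(g-1)}\,I\big),&g\geq2.
\end{cases}
\]

\subsection{Statement of the main results}

\begin{thm}[determinantal Moser--Trudinger inequality]\label{thm:main}
Let $0<\delta<\delta_X$. There are numbers $0\leq\epsilon_N\leq Ce^{-\delta N}$, with $C$ depending only on $X$ and $\delta$, such that the canonical process with $N$ particles satisfies
\begin{align}
\log\E\big(e^{-\sum_i(\phi(x_i)-\int_X\phi\nu)}\big)&\leq(a_N+\epsilon_N)\tfrac12\|d\phi\|^2+\epsilon_N,\label{eq:main1}\\
\log\E\big(e^{-\tilde\phi}\big)&\leq(a_N+\epsilon_N)\tfrac12\|d\phi\|^2\label{eq:main2}
\end{align}
for all $\phi\in H^1(X)$. If $g=0$, then $\epsilon_N=0$.
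\end{thm}

This is \cite[Theorem 1.1]{B12}, with two improvements. The counterpart of \eqref{eq:main2} there has the additional terms $\epsilon_N\|\phi\|_{L^1(X)/\R}+\epsilon_N$, and the range of exponents given there is, in our notation, $\delta<\delta_X/2$.\footnote{The proof in \cite{B12} also requires $kV>2g-2$. For the finitely many other $k$, inequalities of the form stated there follow from Lemma \ref{lem:soft} below by enlarging $C$.}

We will derive Theorem \ref{thm:main} from an inequality which has no error terms and does not assume constant curvature.

\begin{thm}\label{thm:general}
In the general setup, suppose that $\theta>0$ and let $\kappa:=\sup_X\beta/\theta$. Then
\[
\log\E\big(e^{-\tilde\phi}\big)\leq\frac\kappa2\|d\phi\|^2\qquad\text{for all }\phi\in H^1(X).
\]
\end{thm}

For completeness we also give a short derivation of the principal application, \cite[Theorem 1.3]{B12}. It is not used in the proof of Theorem \ref{thm:main}.

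\begin{thm}[strong Szeg\H{o} type theorem]\label{thm:szego}
For the canonical processes and any complex valued $\phi\in H^1(X,\C)$,
\[
\lim_{N\to\infty}\E\big(e^{-\tilde\phi}\big)=\exp\Big(\frac12\int_Xd\phi\wedge d^c\phi\Big).
\]
The same is true with $\sum_i(\phi(x_i)-\int_X\phi\nu)$ in place of $\tilde\phi$.
\end{thm}

For imaginary test functions this is the central limit theorem: if $\phi\in H^1(X)$ is real, then $\tilde\phi$ converges in law to a centered Gaussian of variance $\|d\phi\|^2$.

\subsection{Relations to previous results}

\subsubsection*{Moser--Trudinger inequalities}
On the sphere, Theorem \ref{thm:main} was first proved in \cite{B09}, following non-sharp results of Gillet--Soul\'e and Fang. The method was extended to all genera in \cite{B12}, and it also underlies the later inequalities for Coulomb gases in \cite{B19}. We know of no other proof for general $N$. That method has four steps:
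\begin{enumerate}
\item replace $\phi$ by its subharmonic envelope, using the regularity and the orthogonality relation of the envelope;
\item join the envelope to $0$ by a weak Mabuchi geodesic, along which the energy is affine;
\item apply Berndtsson's convexity theorem \cite{Bern} along this non-smooth path;
\item construct the Bergman kernel up to an exponentially small error.
\end{enumerate}
Here the first three steps are replaced by a second derivative test, and the fourth by the sub-mean value inequality on one disc. What we keep from \cite{Bern,B09,B12} is the observation that H\"ormander's estimate bounds the Hessian of $F$ at a smooth positively curved metric, which is \eqref{eq:hessian} below.

\subsubsection*{Uniqueness from non-degeneracy}
It is an old idea to prove uniqueness for a nonlinear equation by showing that all its solutions are stable. For one particle on the sphere, our Euler--Lagrange equation \eqref{eq:EL} is Aubin's continuity path \cite{Au84}, whose non-degeneracy was used in this way by Bando and Mabuchi \cite{BM}. Suzuki \cite{Su} followed a similar strategy for the planar mean field equation. We use a gradient flow instead of a continuity method, through a standard piece of Morse theory \cite{PS} (Lemma \ref{lem:morse}). A quartic penalty makes a priori estimates unnecessary. For different recent uses of H\"ormander's estimate, giving Poincar\'e and concentration inequalities for planar Coulomb gases, see \cite{Ch,BL}.

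\subsubsection*{Szeg\H{o} type limits}
The central limit theorem is due to Rider and Vir\'ag \cite{RV} on the sphere and to Berman \cite{B08,B12} in general. Our proof of Theorem \ref{thm:szego} follows the outline of \cite{B08,B12}, which is partly based on Johansson's work \cite{Jo}: integrate the variance, approximate, and continue analytically. The difference is that the variance is bounded from below by an integration by parts, rather than by off-diagonal kernel asymptotics.

\subsection{Notation and classical tools}\label{sub:notation}

We normalize $d^c$ so that $dd^c=\frac i{2\pi}\partial\bar\partial$. In a local coordinate $z$ write $d\lambda=\frac i{2\pi}dz\wedge d\bar z$ and $\nu=h\,d\lambda$. Then $\Ric\nu=-dd^c\log h$, and $du\wedge d^cu=|u_{\bar z}|^2d\lambda$ for real $u$. If a local holomorphic frame of $L$ has squared length $e^{-\Phi}$, then $\omega=dd^c\Phi$.

A subscript $\phi$ means that the metric $|\cdot|^2$ has been replaced by $|\cdot|^2e^{-\phi}$. This defines a scalar product $\langle\cdot,\cdot\rangle_\phi$, an orthogonal projection $\Pi_\phi$ onto $H^0(X,L)$, a process $\mu_\phi=e^{-\sum\phi(x_i)-F(\phi)}\mu$ and its Bergman measure $\beta_\phi$. In local formulas we identify a section with its coefficient in the frame. With $\Psi:=\Phi+\phi-\log h$ we then have
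\[
\|v\|_\phi^2=\int_Xv\bar v\,e^{-\Psi}d\lambda,\qquad
\theta_\phi:=\theta+dd^c\phi=\Psi_{z\bar z}\,d\lambda .
\]

Besides the Poincar\'e, Sobolev and Rellich theorems and elliptic regularity for the Laplacian, we use two textbook inequalities.

\smallskip
\noindent\emph{H\"ormander's estimate} \cite[Ch.~VIII, \S6]{De}. If $\phi$ is smooth and $\theta_\phi>0$, then every smooth section $v$ of $L$, viewed as a $(1,0)$-form with values in $L-K_X$, satisfies
\begin{equation}\label{eq:hormander}
\|v-\Pi_\phi v\|_\phi^2\leq\int_X\frac{|v_{\bar z}|^2}{\Psi_{z\bar z}}\,e^{-\Psi}d\lambda .
\end{equation}

\noindent\emph{Trudinger's inequality} \cite{Tr}, \cite[Ch.~2]{Au98}. There is a constant $A$ such that
\begin{equation}\label{eq:trudinger}
\log\int_Xe^{|\phi|}\nu\leq A\big(1+\|\phi\|_{H^1}^2\big),\qquad\phi\in H^1(X).
\end{equation}
The value of $A$ plays no role. Applied to multiples of $\phi$, the inequality shows that $e^{|\phi|}$ is bounded in each $L^p$, $p<\infty$, when $\phi$ ranges over a bounded subset of $H^1(X)$.

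\section{Determinantal point processes (proofs of the main results)}

\subsection{Proof of Theorem \ref{thm:general}}

In this subsection the process is fixed, and constants may depend on it. Let
\[
\cH:=\Big\{\phi\in H^1(X):\int_X\phi\,\beta=0\Big\},\qquad(\phi,u):=\int_Xd\phi\wedge d^cu .
\]
By the Poincar\'e inequality, $\cH$ is a Hilbert space whose norm $\|d\phi\|$ is equivalent to the $H^1$-norm. Adding a constant to $\phi$ does not change $\tilde\phi$, so we have to show that $F(\phi)\leq\frac\kappa2\|d\phi\|^2$ on $\cH$.

\subsubsection{The functional $F$}

\begin{lem}\label{lem:soft}
The functional $F$ is smooth on $H^1(X)$. On $\cH$ it satisfies $0\leq F(\phi)\leq C(1+\|d\phi\|^2)$, and its gradient $\nabla F:\cH\to\cH$ maps bounded sets to relatively compact sets.
\end{lem}

\begin{proof}
The Taylor remainder of order $m$ of $u\mapsto e^{-\phi-u}$ is at most $|u|^me^{|\phi|+|u|}$. By \eqref{eq:trudinger} and the Sobolev inequality, its $L^1$-norm is $O(\|u\|_{H^1}^m)$, locally uniformly in $\phi$. Hence the positive definite matrix in \eqref{eq:heine} depends smoothly on $\phi$, and so does $F$.

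On $\cH$, Jensen's inequality gives $F\geq0$. Since $\mu\leq C\nu^{\otimes N}$, we obtain
\[
e^{F(\phi)}\leq C\Big(\int_Xe^{-\phi}\nu\Big)^N,\qquad
\beta_\phi\leq CN\Big(\int_Xe^{-\phi}\nu\Big)^{N-1}e^{-\phi}\nu .
\]
By \eqref{eq:trudinger}, the first inequality gives the upper bound on $F$, and the second shows that $\beta_\phi/\nu$ is bounded in $L^2$ on bounded subsets of $\cH$. Now
\begin{equation}\label{eq:first}
dF_\phi(u)=-\int_Xu\,\beta_\phi,
\end{equation}
and the natural map $L^2\to\cH^*$ is compact by Rellich's theorem.
\end{proof}

To compute the Hessian at $\phi$, take $(s_i)$ orthonormal for $\langle\cdot,\cdot\rangle_\phi$. Then $\beta_\phi=e^{-\phi}\sum_i|s_i|^2\nu$ and $F(\phi+tu)-F(\phi)=\log\det(\langle e^{-tu}s_i,s_j\rangle_\phi)$. Differentiating twice at $t=0$ gives
\begin{equation}\label{eq:second}
d^2F_\phi(u,u)=\sum_i\|us_i\|_\phi^2-\sum_{i,j}|\langle us_i,s_j\rangle_\phi|^2=\sum_i\|us_i-\Pi_\phi(us_i)\|_\phi^2 .
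\end{equation}
Suppose that $\phi$ is smooth and $\theta_\phi>0$. Applying \eqref{eq:hormander} to $v=us_i$ and summing over $i$ yields
\begin{equation}\label{eq:hessian}
d^2F_\phi(u,u)\leq\int_X\frac{\beta_\phi}{\theta_\phi}\,du\wedge d^cu
\end{equation}
for smooth $u$, and hence by density for all $u\in H^1(X)$.

\subsubsection{From local to global minima}

\begin{lem}\label{lem:morse}
Let $J$ be a smooth function on a real Hilbert space, bounded from below. Assume that
\begin{enumerate}
\item[(a)] every sequence along which $J$ is bounded and $\nabla J\to0$ has a convergent subsequence;
\item[(b)] for every critical point $p$ there is $a>0$ such that $d^2J_p(u,u)\geq a\|u\|^2$ for all $u$.
\end{enumerate}
Then $J$ has exactly one critical point, and this point is a global minimum.
\end{lem}

\begin{proof}
Consider the flow $\dot x=-\nabla J(x)$. By (b), each critical point $p$ is the center of an open ball $U_p$ on which $(\nabla J(x),x-p)\geq\frac a2\|x-p\|^2$. So a trajectory converges to $p$ if and only if it enters $U_p$. In particular, the basin of attraction of $p$ is open.

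Every trajectory satisfies $\int_0^T\|\dot x\|^2dt\leq J(x(0))-\inf J$. It therefore has finite length in finite time, and so exists for all $t\geq0$. The same bound gives $\nabla J(x(t_j))\to0$ for some $t_j\to\infty$, so by (a) the trajectory enters some $U_p$. Thus the basins form a partition of the space into non-empty open sets. By connectedness there is only one. Since $J$ decreases along the flow, the corresponding critical point is a global minimum.
\end{proof}

\subsubsection{End of proof of Theorem \ref{thm:general}}

Fix $\varepsilon>0$ and define on $\cH$
\[
J(\phi):=\frac{\kappa+\varepsilon}2\|d\phi\|^2+\frac\varepsilon4\|d\phi\|^4-F(\phi).
\]
Its gradient is
\[
\nabla J(\phi)=c(\phi)\,\phi-\nabla F(\phi),\qquad c(\phi):=\kappa+\varepsilon+\varepsilon\|d\phi\|^2>\kappa .
\]
We check the hypotheses of Lemma \ref{lem:morse}.

\emph{Step one: compactness.} By Lemma \ref{lem:soft}, $J$ is bounded from below and its sublevel sets are bounded. So if $J(\phi_j)$ is bounded, then $c(\phi_j)$ and $\nabla F(\phi_j)$ converge along a subsequence. If moreover $\nabla J(\phi_j)\to0$, then $\phi_j=(\nabla J(\phi_j)+\nabla F(\phi_j))/c(\phi_j)$ converges along that subsequence. This proves (a).

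\emph{Step two: critical points are stable.} Let $\phi$ be a critical point and $c:=c(\phi)$. By \eqref{eq:first}, the current $\beta_\phi-\beta-c\,dd^c\phi$ annihilates $\cH$. It also annihilates the constants, and therefore
\begin{equation}\label{eq:EL}
\beta_\phi=\beta+c\,dd^c\phi .
\end{equation}
Here $\beta_\phi$ is $e^{-\phi}$ times a smooth form, and $e^{-\phi}\in L^2$. Hence $\phi\in H^2(X)$. In particular $\phi$ is H\"older continuous, and then smooth by Schauder theory. The key point is that \eqref{eq:EL} can be rewritten as
\[
c\,\theta_\phi-\beta_\phi=c\,\theta-\beta,
\]
and the right-hand side is strictly positive because $c>\kappa$. It follows that $\theta_\phi>0$ and that $c':=\max_X\beta_\phi/\theta_\phi<c$. Thus \eqref{eq:hessian} applies and gives
\[
d^2J_\phi(u,u)=c\|du\|^2+2\varepsilon(\phi,u)^2-d^2F_\phi(u,u)\geq(c-c')\|du\|^2 .
\]
This proves (b).

By \eqref{eq:first} and the definition of $\cH$, the origin is a critical point of $J$. Lemma \ref{lem:morse} now shows that $J\geq J(0)=0$ on $\cH$. Letting $\varepsilon\to0$ proves the theorem. \qed

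\subsection{Proof of Theorem \ref{thm:main} (determinantal Moser--Trudinger inequality)}

All we need to know about the Bergman measure of the canonical process is the upper bound
\begin{equation}\label{eq:upper}
\beta\leq(1+\eta_N)N\nu,\qquad\eta_N:=(e^{\delta_XN}-1)^{-1},
\end{equation}
which is the case $\phi=0$, $r=r_X$ of Proposition \ref{prop:bergman} below. Together with \eqref{eq:canonical} it gives $\kappa\leq a_N(1+\eta_N)$. Since $a_N$ is bounded, Theorem \ref{thm:general} yields \eqref{eq:main2}.

It remains to change the centering. The function $b:=\beta/(N\nu)-1$ has mean zero and satisfies $-1\leq b\leq\eta_N$. If $g=0$, then $\eta_N=0$, so $b=0$ and both inequalities hold with $\epsilon_N=0$.

If $g\geq1$, choose $p>1$ with $\delta_X/p>\delta$. We have $\int|b|\nu=2\int\max(b,0)\nu\leq2\eta_N$, and $b$ is bounded uniformly in $N$. Hence $\|b\|_{L^p}\leq C\eta_N^{1/p}$. The H\"older and Poincar\'e--Sobolev inequalities then give
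\begin{equation}\label{eq:centering}
\Big|\int_X\phi\,(\beta-N\nu)\Big|
=N\Big|\int_X\Big(\phi-\int_X\phi\nu\Big)b\,\nu\Big|
\leq CN\eta_N^{1/p}\|d\phi\|\leq C'e^{-\delta N}\|d\phi\| .
\end{equation}
The left-hand sides of \eqref{eq:main1} and \eqref{eq:main2} differ by exactly this integral. As $\|d\phi\|\leq\frac12\|d\phi\|^2+\frac12$, inequality \eqref{eq:main1} follows after enlarging $\epsilon_N$. \qed

\subsection{Proof of Theorem \ref{thm:szego} (strong Szeg\H{o} type theorem)}

By \eqref{eq:centering} it suffices to consider $\tilde\phi$.

\emph{Step one: a lower bound for the Hessian.} We claim that for fixed smooth real $\phi$ and $u$,
\begin{equation}\label{eq:lower}
\liminf_{N\to\infty}d^2F_\phi(u,u)\geq\|du\|^2 .
\end{equation}
We may assume that $u$ is not constant. We use the notation of Section \ref{sub:notation} for the bundle $kL$. If $w$ is a smooth section of $kL-K_X$, its covariant derivative $Dw:=w_z-\Psi_zw$ is a section of $kL$. For any smooth section $v$ of $kL$, integration by parts gives
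\[
\langle v,Dw\rangle_\phi=-\int_Xv_{\bar z}\,\bar w\,e^{-\Psi}d\lambda,\qquad
\|Dw\|_\phi^2=\int_X\big(|w_{\bar z}|^2+\Psi_{z\bar z}|w|^2\big)e^{-\Psi}d\lambda .
\]
In particular $Dw$ is orthogonal to $H^0(X,kL)$.

Let $(s_i)$ be as in \eqref{eq:second}. The expression $\xi:=u_{\bar z}/h$ defines a smooth section of $-K_X$, so we may take $w_i:=\xi s_i$. Both $|\xi_{\bar z}|^2$ and $q:=du\wedge d^cu/\nu$ are globally defined functions, independent of $N$, and
\[
\sum_i\langle us_i-\Pi_\phi(us_i),Dw_i\rangle_\phi=-\int_Xq\,\beta_\phi,\qquad
\sum_i\|Dw_i\|_\phi^2=\int_X\Big(|\xi_{\bar z}|^2+q\,\frac{\theta_\phi}\nu\Big)\beta_\phi .
\]
By \eqref{eq:second} and the Cauchy--Schwarz inequality,
\[
\Big(\int_Xq\,\beta_\phi\Big)^2\leq d^2F_\phi(u,u)\int_X\Big(|\xi_{\bar z}|^2+q\,\frac{\theta_\phi}\nu\Big)\beta_\phi .
\]
Divide by $N^2$. We have $\theta_\phi/\nu=N+O(1)$, and $\beta_\phi/N\to\nu$ by Corollary \ref{cor:L1} below. Since $\int q\nu=\|du\|^2$, this proves \eqref{eq:lower}.

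\emph{Step two: smooth real functions.} By Taylor's formula,
\[
\log\E\big(e^{-\tilde\phi}\big)=\int_0^1(1-t)\,d^2F_{t\phi}(\phi,\phi)\,dt .
\]
The integrand is non-negative. By Fatou's lemma and \eqref{eq:lower}, the lower limit as $N\to\infty$ is at least $\frac12\|d\phi\|^2$. By \eqref{eq:main2}, the upper limit is at most $\frac12\|d\phi\|^2$.

\emph{Step three: the general case.} The functions $Z_N(\phi):=\E(e^{-\tilde\phi})$ are holomorphic along complex lines in $H^1(X,\C)$, and $|Z_N(\phi)|\leq Z_N(\operatorname{Re}\phi)$. By \eqref{eq:main2} they are bounded on bounded sets, uniformly in $N$. By Cauchy's estimates they are therefore uniformly Lipschitz on bounded sets. So the convergence in Step two extends by density to all real $\phi\in H^1(X)$.

For real $\phi_1,\phi_2\in H^1(X)$, the entire functions $\zeta\mapsto Z_N(\phi_1+\zeta\phi_2)$ are locally uniformly bounded and converge to the asserted limit for $\zeta\in\R$. By Vitali's theorem they do so locally uniformly on $\C$. Taking $\zeta=i$ completes the proof. \qed

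\section{An upper bound for the Bergman measure}

We work in the canonical setting. The argument is the usual sub-mean value estimate, applied on a disc whose radius does not shrink with $N$.

Put $\chi:=1-g$ and $\tau(t):=\chi^{-1}\log(1+\chi t)$, with $\tau(t):=t$ if $\chi=0$. Given $x\in X$, the universal cover has a standard coordinate $z$, vanishing at a point over $x$, in which
\[
\nu=(1+\chi|z|^2)^{-2}d\lambda=dd^c\tau(|z|^2).
\]
The length element is $|dz|/(\sqrt\pi\,(1+\chi|z|^2))$. Hence $\{|z|<r\}$ maps injectively onto a disc $D(x,r)\subset X$ whenever $r\leq r_X$, where
\[
r_X:=\infty\quad(g=0),\qquad r_X:=\sqrt\pi\,I\quad(g=1),\qquad
r_X:=\frac{\tanh(\sqrt{\pi(g-1)}\,I)}{\sqrt{g-1}}\quad(g\geq2).
\]
In each case $\tau(r_X^2)=\delta_X$.

\begin{prop}\label{prop:bergman}
Let $\phi$ be continuous, let $0<r\leq r_X$, and let $m(r)$ be the supremum of the oscillations of $\phi$ on the discs $D(x,r)$, $x\in X$. Then
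\[
\beta_\phi\leq\frac{e^{m(r)}}{1-e^{-N\tau(r^2)}}\,N\nu .
\]
\end{prop}

\begin{proof}
The weight of a holomorphic frame of $kL$ over $D(x,r)$ differs from $kV\tau(|z|^2)$ by a harmonic function. After changing the frame we may assume that the two are equal. Let $s\in H^0(X,kL)$ have coefficient $f$ in this frame. The mean of $|f|^2$ over each circle $|z|^2=t$ is at least $|f(0)|^2=|s(x)|^2$. Therefore
\[
\|s\|_\phi^2\geq|s(x)|^2e^{-\phi(x)-m(r)}\int_0^{r^2}e^{-kV\tau(t)}\frac{dt}{(1+\chi t)^2}.
\]
Since $(1+\chi t)^{-1}=\tau'(t)=e^{-\chi\tau(t)}$ and $kV+\chi=N$, the integral equals
\[
\int_0^{r^2}e^{-N\tau(t)}\tau'(t)\,dt=\frac{1-e^{-N\tau(r^2)}}N .
\]
The proposition follows, because $(\beta_\phi/\nu)(x)$ is the maximum of $|s(x)|^2e^{-\phi(x)}$ over holomorphic sections with $\|s\|_\phi=1$.
\end{proof}

\begin{cor}\label{cor:L1}
For fixed continuous $\phi$, we have $\beta_\phi/N\to\nu$ in total variation as $N\to\infty$.
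\end{cor}

\begin{proof}
Letting first $N\to\infty$ and then $r\to0$ in the proposition gives $\beta_\phi/N\leq(1+o(1))\nu$, and both $\beta_\phi/N$ and $\nu$ have mass one.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Au84} T. Aubin, \emph{R\'eduction du cas positif de l'\'equation de Monge--Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes \`a la d\'emonstration d'une in\'egalit\'e}, J. Funct. Anal. 57 (1984), 143--153.

\bibitem{Au98} T. Aubin, \emph{Some nonlinear problems in Riemannian geometry}, Springer, 1998.

\bibitem{BM} S. Bando and T. Mabuchi, \emph{Uniqueness of Einstein K\"ahler metrics modulo connected group actions}, Adv. Stud. Pure Math. 10 (1987), 11--40.

\bibitem{B08} R. J. Berman, \emph{Determinantal point processes and fermions on complex manifolds: bulk universality}, arXiv:0811.3341.

\bibitem{B09} R. J. Berman, \emph{Sharp inequalities for determinants of Toeplitz operators and $\bar\partial$-Laplacians on line bundles}, arXiv:0905.4263.

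\bibitem{B12} R. J. Berman, \emph{Sharp asymptotics for Toeplitz determinants and convergence towards the Gaussian free field on Riemann surfaces}, arXiv:1106.4902.

\bibitem{B19} R. J. Berman, \emph{Sharp deviation inequalities for the 2D Coulomb gas and Quantum Hall states, I}, arXiv:1906.08529.

\bibitem{Bern} B. Berndtsson, \emph{Positivity of direct image bundles and convexity on the space of K\"ahler metrics}, J. Differential Geom. 81 (2009), 457--482.

\bibitem{BL} J. Boursier and T. Lebl\'e, \emph{Existence of a fluid phase for the two-dimensional one-component plasma}, arXiv:2611.17174.

\bibitem{Ch} D. Chafa\"{\i}, \emph{An optimal Poincar\'e inequality for the complex Ginibre log-gas}, arXiv:2608.19358.

\bibitem{De} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, Institut Fourier, Grenoble.

\bibitem{Jo} K. Johansson, \emph{On Szeg\H{o}'s asymptotic formula for Toeplitz determinants and generalizations}, Bull. Sci. Math. 112 (1988), 257--304.

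\bibitem{On} E. Onofri, \emph{On the positivity of the effective action in a theory of random surfaces}, Comm. Math. Phys. 86 (1982), 321--326.

\bibitem{PS} R. S. Palais and S. Smale, \emph{A generalized Morse theory}, Bull. Amer. Math. Soc. 70 (1964), 165--172.

\bibitem{RV} B. Rider and B. Vir\'ag, \emph{Complex determinantal processes and $H^1$ noise}, Electron. J. Probab. 12 (2007), 1238--1257.

\bibitem{Su} T. Suzuki, \emph{Global analysis for a two-dimensional elliptic eigenvalue problem with the exponential nonlinearity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 9 (1992), 367--397.

\bibitem{Tr} N. S. Trudinger, \emph{On imbeddings into Orlicz spaces and some applications}, J. Math. Mech. 17 (1967), 473--483.

\end{thebibliography}

\end{document}
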